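\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\mF}{\mathfrak F}
\newcommand{\mX}{\mathfrak X}
\newcommand{\cI}{\mathcal I}
\newcommand{\HF}{{\scriptstyle\mathbf H}^{\mathfrak F}}
\newcommand{\LHF}{{\scriptstyle\mathrm L\mathbf H}^{\mathfrak F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}

\title[Orbits and Jumps in Bredon (Co)homology]{Orbits, Spectral Sequences and Jumps in Bredon (Co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Dembegioti, Petrosyan and Talelli. The first is the spectral sequence relating the Bredon (co)homology of a group to that of the cell stabilizers of an action. The second says that a hierarchically defined group with jump Bredon (co)homology has finite Bredon dimension. Both proofs rest on one remark about orbit representatives. We also show that one case of the second theorem, which was stated originally but not covered by the original proof, fails if the continuum is large.
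\end{abstract}

\maketitle

\section{Introduction}

The cohomology theory of Bredon \cite{Bredon} measures the size of the classifying space $E_{\mF}G$ of a group $G$ for a family of subgroups $\mF$. This space has a finite dimensional model exactly when $G$ has finite $\mF$-Bredon cohomological dimension (see \cite{luck}, \cite{LM}). In \cite{DPT}, Dembegioti, Petrosyan and Talelli established two general tools for deciding when this happens. Our aim is to prove both directly from the definitions.

The first tool, \cite[3.5]{DPT}, applies to a $G$-CW-complex $X$ such that $X^F$ is contractible for all $F\in\mF$. It is a pair of spectral sequences which compute $\Tor$ and $\Ext$ over the orbit category of $G$ from the corresponding groups for the cell stabilizers (see Theorem \ref{ss}). The original proof compares the two spectral sequences of a double complex. It needs a projectivity lemma to collapse one of them, and three results of Mart\'{\i}nez-P\'erez \cite{mar} on induction and restriction. For trees, Gandini and Nucinkis \cite{GN} gave an argument by long exact sequences, again through induced modules. We observe instead that the chain complex of $X$, tensored with a free resolution, is again a free resolution. One filtration then suffices, and its first page can be read off from orbit representatives. The model for this is the classical construction in \cite[VII.7]{brown}.

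The second tool concerns the following versions of Kropholler's hierarchy \cite{krop} and of Petrosyan's jump condition \cite{petro}.

\begin{defn}[\cite{DPT}]\label{hier}
Let $\mF$ be a nonempty subgroup closed class of groups. Write $\mF\cap G$ for the family of subgroups of $G$ isomorphic to members of $\mF$, and $d(G)$ for the Bredon cohomological (or, throughout, homological) dimension of $G$ for this family.
\begin{enumerate}[(i)]
\item $G$ has \emph{jump (co)homology} if there is an integer $k\geq0$ such that every subgroup $S$ with $d(S)<\infty$ has $d(S)\leq k$. The least such $k$ is the \emph{jump height}.
\item For a class of groups $\mX$, let $\HF\mX$ be the smallest class which contains $\mX$, and which contains $G$ whenever there is a finite dimensional $G$-CW-complex $X$ with cell stabilizers in the class and with $X^F$ contractible for all $F\in\mF\cap G$. A group is in $\LHF\mX$ if its finitely generated subgroups are in $\HF\mX$.
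\end{enumerate}
\end{defn}

\noindent\textbf{Theorem} (Theorem \ref{jump}).
Suppose that the groups in $\mX$ have finite dimension. Let $G$ be in $\HF\mX$, or let $G$ be in $\LHF\mX$ with all members of $\mF\cap G$ finitely generated. Then $G$ has jump (co)homology if and only if $d(G)<\infty$.

\smallskip
This is the result proved in \cite[6.3]{DPT}, and it contains the criterion for a finite dimensional model of $E_{\mF}G$ stated in the introduction there (see Corollary \ref{model}). The passage from $\HF\mX$ to $\LHF\mX$ in \cite{DPT} separates countable from uncountable groups. For the latter it uses a Bredon version of a lemma of Benson \cite[5.6]{ben}, proved by a transfinite decomposition of projective modules. We replace all of this by a single extension argument for cochains.

The devices used in this step have precedents. The standard resolution, and its use for directed unions, are due to Nucinkis \cite{nuc} and Fluch \cite{fluch} (see also \cite{FN}). Extending cochains along a chain of subgroups is Robinson's argument for ordinary cohomology, as presented in \cite[6.2]{DKLT}. A geometric counterpart, and the families $\mF_S$ below, are modelled in \cite[2.4, 2.8]{DKLT}. The step through the hierarchy follows \cite{petro} and \cite{DPT}.

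Finally, the statement of \cite[6.3]{DPT} asks only that each member of $\mF\cap G$ \emph{lie in} a finitely generated subgroup of $G$, although its proof assumes the members to be finitely generated. Under this weaker hypothesis we prove the homological assertion for all $G$, and the cohomological one for $|G|<\aleph_\omega$. We do not prove the remaining case. It cannot be proved in ZFC, provided that ZFC is consistent:

\smallskip
\noindent\textbf{Theorem} (Theorem \ref{example}).
If $2^{\aleph_0}\geq\aleph_\omega$, then the cohomological assertion is false under the weaker hypothesis.

\smallskip
The proofs of the two main theorems do not depend on this example.

\section{Notation and Preliminaries}

In this section and the next, $\mF$ is a family of subgroups of $G$, that is, a nonempty collection closed under conjugation and under taking subgroups. For $S\leq G$, the family $\mF\cap S$ consists of the members of $\mF$ contained in $S$.

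We use the standard language of \cite[Chapter 9]{luck}. Right and left \emph{modules} are contravariant and covariant functors from the orbit category $\mathcal O_{\mF}G$ to abelian groups. The letters $K,M$ denote right modules and $N$ a left module. We write $\otimes_{\mF}$ for the tensor product over the orbit category, $\otimes$ for the objectwise one, and $\Res_S$ for restriction to $\mathcal O_{\mF\cap S}S$. Bredon cohomology and homology are $\Ext^*_{\mF}(\uZ,M)$ and $\Tor_*^{\mF}(\uZ,N)$. The dimensions $cd(G)$ and $hd(G)$ are the least degrees above which these vanish for all coefficients, and $d(G)$ stands for either. In a $G$-CW-complex, the stabilizer of a cell fixes it pointwise.

For a $G$-set $T$, let $\Z[T]$ be the right module whose value at $G/F$ is the free abelian group on $T^F$. Call $T$ an \emph{$\mF$-set} if its stabilizers lie in $\mF$. The free modules are the modules $\Z[T]$ with $T$ an $\mF$-set. Clearly $\Z[T]\otimes\Z[T']=\Z[T\times T']$, and $\Res_S\Z[T]$ is the module of $T$ regarded as an $S$-set. Since $\mF$ is subgroup closed, it follows that
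\begin{equation}\label{free}
\text{the exact functors $\Z[T]\otimes-$ and $\Res_S$ preserve free modules}
\end{equation}
for every $G$-set $T$ and every $S\leq G$. If $T$ is an $\mF$-set with a set of orbit representatives $R$, then Yoneda's lemma gives
\begin{equation}\label{yoneda}
\Hom_{\mF}(\Z[T],M)\cong\prod_{t\in R}M(G/G_t),\qquad
\Z[T]\otimes_{\mF}N\cong\bigoplus_{t\in R}N(G/G_t),
\end{equation}
by the maps $\varphi\mapsto(\varphi(t))_{t\in R}$ and $t\otimes n\mapsto n$.

The following form of Shapiro's lemma is the remark on which both proofs rest.

\begin{lem}\label{orbits}
Let $T$ be an $\mF$-set, $S\leq G$, and $U\subseteq T$ an $S$-invariant subset such that $T=GU$ and $gU\cap U=\emptyset$ for $g\notin S$. Then the inclusion of $U$ induces isomorphisms
\begin{align*}
\Hom_{\mF}(\Z[T],M)&\longrightarrow\Hom_{\mF\cap S}(\Z[U],\Res_SM),\\
\Z[U]\otimes_{\mF\cap S}\Res_SN&\longrightarrow\Z[T]\otimes_{\mF}N.
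\end{align*}
\end{lem}
\begin{proof}
Representatives of the $S$-orbits in $U$ also represent the $G$-orbits in $T$, and they have the same stabilizers in $S$ as in $G$. Under \eqref{yoneda}, both maps become the identity.
\end{proof}

For completeness, we recall why dimension is monotone.

\begin{lem}\label{mono}
If $S\leq G$, then $d(S)\leq d(G)$.
\end{lem}
\begin{proof}
Given modules $M$ and $N$ for $S$, define modules for $G$ by
$$M'(G/F)=\Hom_{\mF\cap S}(\Res_S\Z[G/F],M),\qquad N'(G/F)=\Res_S\Z[G/F]\otimes_{\mF\cap S}N.$$
For a right module $P$, regard the elements of $P(G/F)$ as maps $\Z[G/F]\to P$. This gives natural homomorphisms
$$\Hom_{\mF\cap S}(\Res_SP,M)\to\Hom_{\mF}(P,M'),\qquad P\otimes_{\mF}N'\to\Res_SP\otimes_{\mF\cap S}N.$$
By \eqref{yoneda} they are bijective when $P$ is free. Apply them to a free resolution of $\uZ$ and use \eqref{free}. It follows that the (co)homology of $S$ with coefficients in $M$ or $N$ is that of $G$ with coefficients in $M'$ or $N'$.
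\end{proof}

\section{The spectral sequence}

\begin{thm}\label{ss}
Let $X$ be a $G$-CW-complex such that $X^F$ is contractible for all $F\in\mF$, and let $\Sigma_p$ be a set of representatives of the orbits of $p$-cells. For all modules $K$, $M$ and $N$ there are first quadrant spectral sequences
\begin{align*}
\mathrm E^1_{p,q}&=\bigoplus_{\sigma\in\Sigma_p}\Tor_q^{\mF\cap G_\sigma}(\Res_{G_\sigma}K,\Res_{G_\sigma}N)\Longrightarrow\Tor^{\mF}_{p+q}(K,N),\\
\mathrm E_1^{p,q}&=\prod_{\sigma\in\Sigma_p}\Ext^q_{\mF\cap G_\sigma}(\Res_{G_\sigma}K,\Res_{G_\sigma}M)\Longrightarrow\Ext_{\mF}^{p+q}(K,M).
\end{align*}
\end{thm}
\begin{proof}
Orient the cells $G$-invariantly. The cellular chains of the spaces $X^F$ form a complex of modules $C$ with $C_p=\bigoplus_{\sigma\in\Sigma_p}\Z[G\sigma]$. Choose a free resolution $Q$ of $K$, say $Q_q=\Z[T_q]$.

Then $C\otimes Q$ is also a free resolution of $K$. Its terms are free by \eqref{free}. At each $G/F$ the augmentation $C_*(X^F)\to\Z$ is a chain homotopy equivalence, and hence so is $C\otimes Q\to Q$. Therefore the first quadrant double complexes $(C_p\otimes Q_q)\otimes_{\mF}N$ and $\Hom_{\mF}(C_p\otimes Q_q,M)$ compute $\Tor^{\mF}_*(K,N)$ and $\Ext^*_{\mF}(K,M)$. Filter them by $p$.

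Lemma \ref{orbits}, applied to $\{\sigma\}\times T_q\subseteq G\sigma\times T_q$, gives
\begin{align*}
(C_p\otimes Q_q)\otimes_{\mF}N&\cong\bigoplus_{\sigma\in\Sigma_p}\Res_{G_\sigma}Q_q\otimes_{\mF\cap G_\sigma}\Res_{G_\sigma}N,\\
\Hom_{\mF}(C_p\otimes Q_q,M)&\cong\prod_{\sigma\in\Sigma_p}\Hom_{\mF\cap G_\sigma}(\Res_{G_\sigma}Q_q,\Res_{G_\sigma}M).
\end{align*}
These isomorphisms are induced by the maps $y\mapsto\sigma\otimes y$, so they commute with the differential of $Q$. By \eqref{free}, $\Res_{G_\sigma}Q$ is a free resolution of $\Res_{G_\sigma}K$. Taking (co)homology in the $q$-direction gives the stated first pages.
\end{proof}

\begin{remk}
The proof applies unchanged when $C$ is any resolution of $\uZ$ by modules of $G$-sets. This is the generality of \cite[3.2]{DPT}.
\end{remk}

Taking $K=\uZ$, we obtain the following bound.

\begin{cor}\label{bound}
If, in addition, $d(G_\sigma)\leq k$ for all cells $\sigma$, then $d(G)\leq k+\dim X$. \qed
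\end{cor}

\section{Finiteness Properties}

From now on $\mF$ is a class of groups as in Definition \ref{hier}, and modules for $G$ are taken over the family $\mF\cap G$.

For $S\leq G$, let $\mF_S$ consist of the members of $\mF\cap S$ that lie in a finitely generated subgroup of $S$. Put
$$\Delta_S=\bigsqcup_{F\in\mF_S}S/F\ \subseteq\ \Delta_G,\qquad B_n(S)=\Z[G\cdot\Delta_S^{n+1}]\ \subseteq\ \Z[\Delta_G^{n+1}].$$
With the usual alternating sum of the maps omitting a coordinate, $B(S)$ is a complex of modules for $G$. It has three properties.
\begin{enumerate}[(B1)]
\item If $S\leq S'$, then $B(S)$ is a subcomplex of $B(S')$, and a direct summand in each degree.
\item If $S$ is a directed union of subgroups $S_i$, then $B(S)=\bigcup_iB(S_i)$.
\item If $\mF_S=\mF\cap S$, then $\Hom_{\mF}(B(S),M)$ and $B(S)\otimes_{\mF}N$ compute the Bredon (co)homology of $S$ with coefficients in $\Res_SM$ and $\Res_SN$.
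\end{enumerate}
Indeed, (B1) holds because the complement of a $G$-subset is a $G$-subset, and (B2) because $\Delta_S=\bigcup_i\Delta_{S_i}$. For (B3), the modules $\Z[\Delta_S^{n+1}]$ form a free resolution of $\uZ$ for $S$, since at $S/F$ they form the acyclic complex of all tuples in the nonempty set $\Delta_S^F$. Now apply Lemma \ref{orbits} to $U=\Delta_S^{n+1}$, noting that $gsF\in S/F$ with $s\in S$ forces $g\in S$.

Fix $M$, and let $h^n(S)$ be the $n$-th cohomology group of $\Hom_{\mF}(B(S),M)$. The \emph{rank} of a group is the least cardinality of a generating set.

\begin{lem}\label{extend}
Let $S\leq G$ have infinite rank, and let $k\geq 0$. Suppose that $h^n(S')=0$ for all $n>k$ and all $S'\leq S$ of smaller rank. Then $h^n(S)=0$ for all $n>k+1$.
\end{lem}
\begin{proof}
Let $\kappa$ be the rank of $S$, choose generators $(g_\beta)_{\beta<\kappa}$, and put $S_\alpha=\langle g_\beta\mid\beta<\alpha\rangle$ for $\alpha\leq\kappa$. This group has smaller rank than $S$ when $\alpha<\kappa$.

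Let $c:B_n(S)\to M$ be a cocycle with $n>k+1$. We construct maps $b_\alpha:B_{n-1}(S_\alpha)\to M$, each extending the earlier ones, such that $\delta b_\alpha=c$ on $B(S_\alpha)$. The map $b_0$ exists by hypothesis, and at limit ordinals we take the union, using (B2). Given $b_\alpha$ with $\alpha<\kappa$, choose any $b$ with $\delta b=c$ on $B(S_{\alpha+1})$. On $B(S_\alpha)$ the difference $b-b_\alpha$ is a cocycle of degree $n-1>k$, so it equals $\delta a$ for some $a$. Extend $a$ to $B_{n-2}(S_{\alpha+1})$ by (B1), and set $b_{\alpha+1}=b-\delta a$. At the end we have $c=\delta b_\kappa$.
\end{proof}

\begin{thm}\label{jump}
Let $\mX$ be a class of groups of finite Bredon (co)homological dimension with respect to $\mF$. Assume one of the following:
\begin{enumerate}[(a)]
\item $G$ is in $\HF\mX$;
\item $G$ is in $\LHF\mX$ and the members of $\mF\cap G$ are finitely generated;
\item $G$ is in $\LHF\mX$, each member of $\mF\cap G$ lies in a finitely generated subgroup of $G$, and, in the case of cohomology, $|G|<\aleph_\omega$.
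\end{enumerate}
Then $G$ has jump (co)homology if and only if $d(G)<\infty$. In that case $d(G)$ is the jump height.
\end{thm}
\begin{proof}
If $d(G)<\infty$, then $G$ has jump height $d(G)$ by Lemma \ref{mono}. For the converse, note that the jump condition passes to subgroups.

Consider the class of groups which either have finite dimension or fail the jump condition. It contains $\mX$. Suppose that a group of jump height $k$ acts as in Definition \ref{hier}(ii), with stabilizers in this class. The stabilizers have finite dimension, hence dimension at most $k$, so the group has finite dimension by Corollary \ref{bound}. Thus the class contains $\HF\mX$, which proves the theorem in case (a).

Now assume (b) or (c), and let $G$ have jump height $k$. By case (a), $d(H)\leq k$ for every finitely generated $H\leq G$. Property (B3) applies to these subgroups and to $G$.

For homology, (B2) shows that $B(G)\otimes_{\mF}N$ is the direct limit of the complexes $B(H)\otimes_{\mF}N$. Hence $hd(G)\leq k$.

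For cohomology in case (b), property (B3) applies to every subgroup, and the hypotheses pass to subgroups. By induction on the rank, we may assume that $G$ has infinite rank and that $cd(S)\leq k$ for all subgroups $S$ of smaller rank. Lemma \ref{extend}, applied for every $M$, gives $cd(G)\leq k+1$. The jump condition improves this to $cd(G)\leq k$.

For cohomology in case (c), Lemma \ref{extend} and induction on $m<\omega$ show that $h^n(S)=0$ whenever $S\leq G$ has rank at most $\aleph_m$ and $n>k+m+1$. Taking $S=G$ gives $cd(G)<\infty$.
\end{proof}

\begin{cor}\label{model}
Let $\mF$ be the class of finite groups or of virtually cyclic groups. A group $G$ in $\LHF\mF$ has jump cohomology if and only if $E_{\mF}G$ has a finite dimensional model.
\end{cor}
\begin{proof}
The groups in $\mF$ are finitely generated. They have dimension $0$, since for them $\uZ$ is free. So Theorem \ref{jump}(b) applies. By \cite[Theorem 0.1]{LM}, for $n\geq3$ there is an $n$-dimensional model for $E_{\mF}G$ if and only if $cd(G)\leq n$.
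\end{proof}

\section{An example}

Lastly, we show that the bound on $|G|$ in Theorem \ref{jump}(c) cannot simply be dropped. The assumption $2^{\aleph_0}\geq\aleph_\omega$ made below is consistent with ZFC if ZFC is consistent (see \cite{jech}). Besides Bass--Serre theory \cite{ser}, we use two classical results.
\begin{itemize}
\item[--] (Posp\'{\i}\v{s}il, see \cite{GH}.) On a countably infinite set there is a maximal ideal of subsets which contains the finite sets and has no cofinal subset of cardinality less than $2^{\aleph_0}$.
\item[--] (Mitchell \cite{mit}.) If a directed set $D$ has no cofinal subset of cardinality less than $\aleph_\omega$, then the constant functor $\uZ$ has infinite projective dimension among contravariant functors from $D$ to abelian groups.
\end{itemize}

\begin{thm}\label{example}
Assume $2^{\aleph_0}\geq\aleph_\omega$. There are a subgroup closed class $\mF$ and a group $G$ in $\LHF\mF$ such that each member of $\mF\cap G$ lies in a finitely generated subgroup, $G$ has jump cohomology, and $cd(G)=\infty$.
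\end{thm}
\begin{proof}
Let $\cI$ be an ideal as above on the set $\Pi$ of primes. For $A\subseteq\Pi$, put $P_A=\bigoplus_{p\in A}\langle s_p\rangle$, where $s_p$ has order $p$. The subgroups of $P_A$ are the groups $P_{A'}$ with $A'\subseteq A$. So the class $\mF$ of groups isomorphic to some $P_A$ with $A\in\cI$ is subgroup closed.

\smallskip
\emph{Step 1: $cd(P_B)=\infty$ for $B\notin\cI$.} Let $D=\{A\in\cI\mid A\subseteq B\}$. Since $\Pi\setminus B\in\cI$, adjoining $\Pi\setminus B$ to the members of a cofinal subset of $D$ gives a cofinal subset of $\cI$. Hence Mitchell's theorem applies to $D$.

Restrict modules along the functor $A\mapsto P_B/P_A$ from $D$ to the orbit category, which sends inclusions to projections. This restriction is exact and preserves $\uZ$. The set $(P_B/P_A)^{P_{A'}}$ is all of $P_B/P_A$ if $A'\subseteq A$, and is empty otherwise. So $\Z[P_B/P_A]$ restricts to a direct sum of copies of the free functor based at $A$. Thus projectives restrict to projectives, and $\uZ$ has no projective resolution of finite length.

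\smallskip
\emph{Step 2: the group.} We adapt the embedding of Higman, Neumann and Neumann \cite{HNN}. Let $L=P_\Pi\ast\langle x,y\rangle$, with $\langle x,y\rangle$ free of rank two, and put $x_p=y^{-p}xy^p$. The elements $x_p$ freely generate a free group. So do the elements $s_px_p$, as one sees by killing $P_\Pi$. We can therefore form the HNN-extension
$$G=\langle L,\ t_A\ (A\in\cI)\mid t_Ax_pt_A^{-1}=s_px_p\ \ (p\in A\in\cI)\rangle .$$
It contains $P_\Pi$, so $cd(G)=\infty$ by Step 1 and Lemma \ref{mono}.

The group $G$ acts on a tree $Y$ whose vertex stabilizers are the conjugates of $L$ and whose edge stabilizers are torsion-free. The group $L$ acts on a tree $Y'$ whose vertex stabilizers are the conjugates of $P_\Pi$ and whose edge stabilizers are trivial. In either tree, the fixed set of a nontrivial element of finite order is a single vertex. The same then holds for every nontrivial abelian torsion subgroup.

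Consequently, in both trees the fixed sets of subgroups in $\mF$ are contractible. Moreover, each member of $\mF\cap G$ is conjugate to some $P_A$ with $A\in\cI$, and $P_A\leq\langle x,y,t_A\rangle$.

\smallskip
\emph{Step 3: the jump.} Let $H\leq G$. If $H$ contains a copy of some $P_B$ with $B\notin\cI$, then $cd(H)=\infty$. Otherwise $H$ meets every conjugate of $P_\Pi$ in a member of $\mF$. In that case each cell stabilizer for the action of $H$ on $Y$ acts on $Y'$ with stabilizers in $\mF$. So $H$ is in $\HF\mF$, and two applications of Corollary \ref{bound} give $cd(H)\leq2$. Hence $G$ has jump cohomology.

\smallskip
\emph{Step 4: finitely generated subgroups.} A finitely generated $H\leq G$ lies in a subgroup $G_0=\langle P_A,x,y,t_{A_1},\dots,t_{A_r}\rangle$, where $A\in\cI$ contains $A_1,\dots,A_r$. By Britton's lemma, $G_0$ is an HNN-extension of $P_A\ast\langle x,y\rangle$. Its elements of finite order are therefore conjugate into $P_A$, so $H$ contains no copy of $P_B$ with $B\notin\cI$. By Step 3, $H$ is in $\HF\mF$. Thus $G$ is in $\LHF\mF$.
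\end{proof}

\begin{thebibliography}{99}

\bibitem{ben} D. J. Benson, \emph{Complexity and varieties for infinite groups, I}, J. Algebra 193 (1997), 260--287.

\bibitem{Bredon} G. E. Bredon, \emph{Equivariant cohomology theories}, Lecture Notes in Math. 34, Springer, 1967.

\bibitem{brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{DPT} F. Dembegioti, N. Petrosyan and O. Talelli, \emph{Intermediaries in Bredon (co)homology and classifying spaces}, arXiv:1104.2539 (2011). Statements and numbering refer to the arXiv text.

\bibitem{DKLT} W. Dicks, P. H. Kropholler, I. J. Leary and S. Thomas, \emph{Classifying spaces for proper actions of locally finite groups}, J. Group Theory 5 (2002), 453--480; arXiv:math/0111283.

\bibitem{fluch} M. Fluch, \emph{On Bredon (co-)homological dimensions of groups}, Ph.D. thesis, University of Southampton, 2011; arXiv:1009.4633.

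\bibitem{FN} M. Fluch and B. E. A. Nucinkis, \emph{On the classifying space for the family of virtually cyclic subgroups for elementary amenable groups}, arXiv:1104.0588.

\bibitem{GN} G. Gandini and B. E. A. Nucinkis, \emph{Some ${\scriptstyle\mathbf H}_1\mathfrak F$-groups with unbounded torsion and a conjecture of Kropholler and Mislin}, arXiv:1206.2631.

\bibitem{GH} O. Guzm\'an and M. Hru\v{s}\'ak, \emph{On Posp\'{\i}\v{s}il ideals}, Topology Appl. 259 (2019), 242--250.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.

\bibitem{jech} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{krop} P. H. Kropholler, \emph{On groups of type $(FP)_\infty$}, J. Pure Appl. Algebra 90 (1993), 55--67.

\bibitem{luck} W. L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

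\bibitem{LM} W. L\"uck and D. Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000), 293--305.

\bibitem{mar} C. Mart\'{\i}nez-P\'erez, \emph{A spectral sequence in Bredon (co)homology}, J. Pure Appl. Algebra 176 (2002), 161--173.

\bibitem{mit} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. 25 (1973), 233--238.

\bibitem{nuc} B. E. A. Nucinkis, \emph{On dimensions in Bredon homology}, Homology Homotopy Appl. 6 (2004), 33--47.

\bibitem{petro} N. Petrosyan, \emph{Jumps in cohomology and free group actions}, J. Pure Appl. Algebra 210 (2007), 695--703.

\bibitem{ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
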